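# Semi-Galois duality from finitely many naturality equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uramoto proved that semi-Galois categories are dual to profinite monoids. We give a short proof of the full duality, using only finite limits, finite colimits and the compactness of a product of finite sets. If a subset of a fibre is invariant under all natural endomorphisms of the fibre functor, then finitely many naturality equations already force its invariance. These equations define an object of the category, which exhibits the subset as the fibre of a subobject. Applying this to graphs, orbits and kernels gives the representation theorem.

## 1. The theorem

Let $\mathbf{Fin}$ be the category of finite sets. A functor is *exact* if it preserves finite limits and finite colimits, and *conservative* if it reflects isomorphisms.

A **semi-Galois category** $(\mathcal C,F)$ is an essentially small category $\mathcal C$ with finite limits and finite colimits, together with an exact conservative functor $F:\mathcal C\to\mathbf{Fin}$. Uramoto [U] also requires epi–mono factorizations. We do not use that axiom, and it follows from Theorem 1(a), so the two definitions agree.

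As in [U, §4.3], a morphism $(\mathcal C,F)\to(\mathcal C',F')$ is represented by an exact functor $A:\mathcal C\to\mathcal C'$ and a natural isomorphism $\sigma:F'A\to F$. Two pairs $(A,\sigma)$ and $(B,\tau)$ are identified if some natural isomorphism $\lambda:A\to B$ satisfies $\tau\circ F'\lambda=\sigma$. Composition is $(A',\sigma')\circ(A,\sigma)=(A'A,\ \sigma\circ\sigma'A)$. This defines the category $\mathbf{SemiGal}$.

A **profinite monoid** is an inverse limit of finite discrete monoids, or equivalently a closed submonoid of a product of such monoids. With continuous homomorphisms, these form the category $\mathbf{ProfMon}$.

For a profinite monoid $N$, let $\mathcal B_fN$ be the category of finite sets with a continuous right $N$-action, and let $U_N$ be its forgetful functor. Finite limits and colimits in $\mathcal B_fN$ are computed on underlying sets, and $(\mathcal B_fN,U_N)$ is semi-Galois. In the other direction, the natural endomorphisms of $F$, acting on the right, form a profinite monoid $\operatorname{End}(F)$ under pointwise convergence (§3.1).

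**Theorem 1** (Uramoto [U, §4]).

**(a)** *Let $(\mathcal C,F)$ be semi-Galois and let $M=\operatorname{End}(F)$. The functor $\Phi:\mathcal C\to\mathcal B_fM$, sending $X$ to $FX$ with its natural action, is an equivalence, and $U_M\Phi=F$.*

**(b)** *For every profinite monoid $N$, the map $\eta_N:N\to\operatorname{End}(U_N)$, sending $n$ to the action of $n$, is an isomorphism of profinite monoids.*

**(c)** *These two constructions extend to mutually quasi-inverse equivalences between $\mathbf{SemiGal}^{\mathrm{op}}$ and $\mathbf{ProfMon}$.*

## 2. Earlier proofs and what is new

**Earlier proofs.** The case of groups is due to Grothendieck [SGA1, Exp. V].

Uramoto [U, §§3–4] extends the classical argument. He develops rooted objects, Galois objects, universal quotients and optimal coverings, and identifies $M$ with an inverse limit of endomorphism monoids of Galois objects. Fullness and essential surjectivity are then proved by two separate inductions. He also credits Bruguières [B] with announcing a framework that covers an essential part of the theorem.

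The simplest earlier proof of (a) that I know is van Dobben de Bruyn's [D, Theorem 2.18]. It treats pretoposes with a finite conservative family of fibre functors, and has four steps.

1. Pro-represent the fibre functors, and pass to actions on profinite sets [D, 2.12].
2. Show that maps into a finite action turn cofiltered limits of profinite actions into filtered colimits [D, Lemma 1.4].
3. Express finite sums of free actions as cofiltered limits. This uses a coinitiality argument and the commutation of such limits with finite sums [D, Lemma 2.15].
4. Deduce that objects and morphisms lift after a cover, and then descend [D, Corollary 2.17, Theorem 2.18].

More recently, Ye [Y] proved a 2-categorical extension of the duality using classifying toposes. Mair and Ye [MY] proved much more general reconstruction theorems by condensed methods.

**What is new.** The theorem is Uramoto's, and the contribution here is the proof. Its one lemma says that invariant subsets of fibres come from subobjects. In [D] this statement is Corollary 2.17(c), a consequence of steps 1–3 and the local lifting results. We prove it directly from the axioms by writing down one finite limit, and then deduce (a) from it.

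The proof therefore needs no Galois objects, decompositions or inductions. It also needs no pro-objects, category of profinite actions, interchange of limits or descent of morphisms, and the pretopos axioms need not be checked. The whole proof of Theorem 1 is §3, which uses no result from the papers cited.

The saving does not come from working in less generality than [D]. Section 4 proves that theorem by the same argument, and also deduces Uramoto's topos characterization.

**Sources of the ideas.** The lemma is a categorical form of a classical fact: a relation on a finite structure that is preserved by all endomorphisms is existentially positively definable. This belongs to the Galois theory of relations of Krasner [K], Geiger [G] and Bodnarchuk–Kaluzhnin–Kotov–Romov [BKKR], from which I take the device of using one variable for each element. The diagram in the lemma is a finite piece of Grothendieck's pro-representing diagram, and a similar object occurs in Tannakian reconstruction [DM, §2]. Passing from subobjects to an equivalence by graphs and quotients is standard in categorical logic [MR].

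## 3. Proof of Theorem 1

### 3.1. Setup

Fix a semi-Galois category $(\mathcal C,F)$. Passing to a skeleton changes neither $\operatorname{End}(F)$ nor its topology, so in proving (a) we may assume that $\mathcal C$ is small. Write $fx$ for $(Ff)(x)$. A *pointed object* is a pair $(X,x)$ with $x\in FX$.

Consider the compact Hausdorff space
$$P=\prod_{(X,x)}FX=\prod_X\operatorname{Map}(FX,FX).$$
Write $x\cdot m\in FX$ for the coordinate of $m\in P$ at $(X,x)$. Then $P$ is a product of finite monoids, with $x\cdot(mn)=(x\cdot m)\cdot n$. The submonoid $M=\operatorname{End}(F)$ is defined by the **naturality equations**
$$f(y\cdot m)=(fy)\cdot m\qquad(f:Y\to Z,\quad y\in FY).\tag{1}$$
Each equation involves at most two coordinates, so it defines a closed set. Hence $M$ is profinite.

The monoid $M$ acts continuously on each $FX$, and (1) says that each $Ff$ is equivariant. This defines $\Phi$. We have $U_M\Phi=F$, and $\Phi$ is exact because $F$ is.

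We use two elementary facts.

* **Compactness.** If the intersection of a family of closed subsets of a compact space lies in an open set, then so does the intersection of some finite subfamily.
* **Tupling.** On $M$, finitely many coordinates can be combined into one. Indeed, (1) for the projections gives $(x_1,\dots,x_k)\cdot m=(x_1\cdot m,\dots,x_k\cdot m)$ in $F(X_1\times\dots\times X_k)=FX_1\times\dots\times FX_k$.

### 3.2. Invariant subsets lift

**Lemma.** *Let $S\subseteq FX$ satisfy $S\cdot M\subseteq S$. Then there is an arrow $\iota:X'\to X$ such that $F\iota$ is injective with image $S$. In particular, $\Phi X'\cong S$.*

*Proof.* The set $\{m\in P: S\cdot m\subseteq S\}$ contains $M$, and it is open because $S$ is finite. By compactness there is a finite set $\Sigma$ of equations (1) such that
$$\text{every } m\in P \text{ satisfying } \Sigma \text{ has } S\cdot m\subseteq S.\tag{2}$$

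Let $J$ be the finite set consisting of the pointed objects that occur in $\Sigma$ and the pairs $(X,s)$ for $s\in S$. Now impose the same equations inside $\mathcal C$. That is, let
$$E\longrightarrow\prod_{(Y,y)\in J}Y$$
be the joint equalizer of the pairs of arrows $f\circ\mathrm{pr}_{(Y,y)}$ and $\mathrm{pr}_{(Z,fy)}$, with one pair for each equation in $\Sigma$. Since $F$ preserves finite limits, $FE$ is the set of solutions of $\Sigma$ in $\prod_{(Y,y)\in J}FY$.

For $s\in S$, let $p_s:E\to X$ be the projection at $(X,s)$.

* The image of $Fp_s$ lies in $S$. Indeed, any solution extends to some $m\in P$ by setting $y\cdot m=y$ outside $J$, and then (2) applies.
* The image of $Fp_s$ contains $s$, because the tuple with entry $y$ at each $(Y,y)$ is a solution.

So the arrow $p=(p_s):\coprod_{s\in S}E\to X$ satisfies $\operatorname{im}(Fp)=S$. Form the pushout of $p$ with itself, and let $\iota$ be the equalizer of the two arrows from $X$ to this pushout. In sets, this construction gives the inclusion of the image. Since $F$ is exact, $F\iota$ is injective with image $S$. ∎

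### 3.3. Proof of (a)

**$\Phi$ is faithful.** If $Ff=Fg$, then $F$ sends the equalizer of $f$ and $g$ to a bijection. The equalizer is therefore an isomorphism, so $f=g$.

**$\Phi$ is full.** The graph of an equivariant map $\varphi:FX\to FY$ is an invariant subset of $F(X\times Y)$. Lift it by the Lemma to $(u,v):G\to X\times Y$. Then $Fu$ is bijective, so $u$ is invertible, and $F(vu^{-1})=\varphi$.

**$\Phi$ is essentially surjective.** Let $T\in\mathcal B_fM$ and $t\in T$. As $(X,x)$ varies, the closed sets $\{(m,n):x\cdot m=x\cdot n\}$ intersect in the diagonal of $M\times M$. The diagonal lies in the open set $\{(m,n):t\cdot m=t\cdot n\}$. By compactness and tupling, a single pointed object $(X_t,x_t)$ satisfies
$$x_t\cdot m=x_t\cdot n\ \Longrightarrow\ t\cdot m=t\cdot n\qquad(m,n\in M).\tag{3}$$
Thus $x_t\cdot m\mapsto t\cdot m$ is a well-defined equivariant map $x_t\cdot M\to T$ whose image contains $t$.

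By the Lemma, the orbit $x_t\cdot M$ is isomorphic to $\Phi W_t$ for some object $W_t$. With $W=\coprod_{t\in T}W_t$, we obtain an equivariant surjection $q:\Phi W\to T$. Its kernel $\{(w,w'):q(w)=q(w')\}$ is an invariant subset of $F(W\times W)$, so it lifts to an arrow $R\to W\times W$. The coequalizer $Q$ of $R\rightrightarrows W$ satisfies
$$\Phi Q\cong\Phi W/\ker q\cong T.\qquad∎$$

### 3.4. Proof of (b)

The map $\eta_N$ is a homomorphism, and it is continuous because each coordinate $n\mapsto x\cdot n$ is continuous.

A continuous homomorphism $g:N\to H$ to a finite monoid makes $H$ an object of $\mathcal B_fN$, in which $1\cdot\eta_N(n)=g(n)$. Such homomorphisms separate the points of $N$, so $\eta_N$ is injective.

Let $m\in\operatorname{End}(U_N)$. By tupling, the sets $\{m':x\cdot m'=x\cdot m\}$, for pointed objects $(X,x)$, form a neighbourhood basis at $m$. Naturality of $m$ for the inclusion $x\cdot N\subseteq X$ gives $x\cdot m\in x\cdot N$. So each of these neighbourhoods meets the image of $\eta_N$, and the image is dense.

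A continuous injection from a compact space to a Hausdorff space with dense image is a homeomorphism. ∎

### 3.5. Proof of (c)

This part is formal.

**The functors.** A continuous homomorphism $g:N\to N'$ gives the morphism $(g^*,\mathrm{id}):\mathcal B_fN'\to\mathcal B_fN$, where $g^*$ restricts actions along $g$. This is functorial in $g$.

Conversely, let $(A,\sigma):(\mathcal C,F)\to(\mathcal C',F')$ be a morphism, and write $M',\Phi'$ for the monoid and functor attached to its target. Define $h=\operatorname{End}(A,\sigma):M'\to M$ by transport along $\sigma$:
$$\sigma_X(z)\cdot h(m')=\sigma_X(z\cdot m')\qquad(z\in F'AX).\tag{4}$$
This is a homomorphism. It is continuous because each coordinate of $h(m')$ depends on one coordinate of $m'$. Identified pairs give the same $h$, because $m'$ commutes with each $F'\lambda_X$. Formula (4) also shows that the construction respects identities and composition.

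**$\eta$ is a natural isomorphism.** Both $\operatorname{End}(g^*,\mathrm{id})\circ\eta_N$ and $\eta_{N'}\circ g$ send $n$ to the action of $g(n)$. Each $\eta_N$ is invertible by (b).

**$(\Phi,\mathrm{id})$ is a natural isomorphism.** Equation (4) says that $\sigma_X$ is an isomorphism of $M'$-sets $\Phi'AX\to h^*\Phi X$. Hence $(\Phi'A,\sigma)$ and $(h^*\Phi,\mathrm{id})$ represent the same morphism, which is naturality.

By (a), there are an equivalence $\Psi:\mathcal B_fM\to\mathcal C$ and a natural isomorphism $\varepsilon:\Phi\Psi\to\mathrm{id}$. The morphism $(\Psi,U_M\varepsilon)$ is inverse to $(\Phi,\mathrm{id})$. One composite is identified with the identity by $\varepsilon$. The other is identified with the identity by the unique $\lambda:\Psi\Phi\to\mathrm{id}$ such that $\Phi\lambda=\varepsilon\Phi$.

This completes the proof of Theorem 1. ∎

## 4. Two further results by the same argument

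Nothing in this section is needed for Theorem 1.

### 4.1. Several fibre functors

For pretoposes, the following is [D, Theorem 2.18].

**Theorem 2.** *Let $\mathcal C$ be an essentially small category with finite limits, finite coproducts and coequalizers of equivalence relations. Let $F_1,\dots,F_r:\mathcal C\to\mathbf{Fin}$ preserve these and be jointly conservative. Let $\Pi$ be the category with objects $1,\dots,r$ and hom-sets $\Pi(i,j)=\operatorname{Nat}(F_i,F_j)$, topologized by pointwise convergence. Then $\Phi:X\mapsto(F_iX)_i$ is an equivalence from $\mathcal C$ to the category of continuous functors $\Pi\to\mathbf{Fin}$.*

*Proof.* Assume that $\mathcal C$ is small. The equations (1), with $y\in F_iY$, define $\Pi(i,j)$ as a closed subset of
$$P_{ij}=\prod_{Y,\ y\in F_iY}F_jY.$$
The sets indexing these coordinates and equations do not depend on $j$.

We first prove the Lemma for a subfunctor $(S_j)_j$ of $\Phi X$. Fix $i$. For each $j$, compactness gives finitely many equations that force $S_i\cdot m\subseteq S_j$ for $m\in P_{ij}$. Let $\Sigma$ be the union of these $r$ finite sets. Let $J$ consist of the indices occurring in $\Sigma$ and the pairs $(X,s)$ for $s\in S_i$. For each $j$ such that $P_{ij}$ has an empty factor, also put the index of one such factor in $J$.

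Define $E$ and $p_s:E\to X$ as in §3.2. For each $j$, either $F_jE$ is empty or every element of it extends to a point of $P_{ij}$. Hence the image of $F_jp_s$ lies in $S_j$. As before, the image of $F_ip_s$ contains $s$.

Taking the coproduct over all $i$ and all $s\in S_i$ gives an arrow $p$ into $X$ with $\operatorname{im}(F_jp)=S_j$ for every $j$. Let $X'$ be the coequalizer of the kernel pair of $p$. The induced arrow $X'\to X$ identifies $F_jX'$ with $S_j$, which proves the Lemma in this setting.

Faithfulness and fullness follow as in §3.3, using joint conservativity.

For essential surjectivity, let $T$ be a continuous functor and $t\in T(i)$. Compactness of $\coprod_j\Pi(i,j)^2$ and tupling give $x_t\in F_iX_t$ satisfying (3) for all parallel $m,n$ with source $i$. Using the subfunctor generated by $x_t$ in place of its orbit, construct $q:\Phi W\to T$ and $R\rightrightarrows W$ as in §3.3. Since $\Phi$ is fully faithful and $\Phi R$ is an equivalence relation on $\Phi W$, the pair $R\rightrightarrows W$ is an equivalence relation. Its coequalizer $Q$ therefore exists, and $\Phi Q\cong T$. ∎

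### 4.2. Classifying toposes

Let $\mathcal BM$ be the category of all discrete sets with a continuous right $M$-action. For an essentially small pretopos $\mathcal D$, let $\operatorname{Sh}(\mathcal D)$ denote sheaves for the topology generated by finite jointly epimorphic families. We use three standard facts.

1. If $\mathcal E$ is a coherent topos, its coherent objects form an essentially small pretopos $\mathcal E_{\rm coh}$, and $\mathcal E\simeq\operatorname{Sh}(\mathcal E_{\rm coh})$. The inclusion into $\mathcal E$ preserves finite limits, finite coproducts and quotients of equivalence relations. Conversely, $\operatorname{Sh}(\mathcal D)$ is coherent, and its coherent objects are the representables [J, D3.3].
2. A Grothendieck topos is equivalent to the category of sheaves on any small generating full subcategory, with the covers that are jointly epimorphic in the topos [MM, Appendix].
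3. $\mathcal BM$ is a Grothendieck topos, and its forgetful functor is the inverse image functor of a point [R].

A point $p$ is *surjective* if $p^*$ is conservative, and *coherent* if $p^*$ sends coherent objects to finite sets. A coherent topos is *noetherian* if the subobjects of each coherent object satisfy the ascending chain condition.

**Corollary** ([U, §6.2]). *A Grothendieck topos $\mathcal E$ is equivalent to $\mathcal BM$ for some profinite monoid $M$ if and only if it is coherent, is noetherian and has a surjective coherent point $p$. In that case $(\mathcal E_{\rm coh},p^*)$ is semi-Galois, and one may take $M=\operatorname{End}(p^*|_{\mathcal E_{\rm coh}})$.*

*Proof.* Since $M$ is compact, orbits in $\mathcal BM$ are finite. So the pretopos $\mathcal B_fM$ generates $\mathcal BM$. Every jointly surjective family of maps to a finite set has a finite jointly surjective subfamily, so facts 2 and 3 give $\mathcal BM\simeq\operatorname{Sh}(\mathcal B_fM)$. By fact 1, this topos is coherent and its coherent objects are the finite $M$-sets. It is therefore noetherian, and its forgetful point is coherent and surjective.

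Conversely, by fact 1, Theorem 2 applies to $(\mathcal E_{\rm coh},p^*)$ with $r=1$. It gives an equivalence $\mathcal E_{\rm coh}\simeq\mathcal B_fM$ over $\mathbf{Fin}$, for the stated $M$. Thus the pair is semi-Galois, and
$$\mathcal E\simeq\operatorname{Sh}(\mathcal E_{\rm coh})\simeq\operatorname{Sh}(\mathcal B_fM)\simeq\mathcal BM.\qquad∎$$

The converse did not use the noetherian hypothesis, which therefore follows from the other two.

## References

[B] A. Bruguières, *Galois–Grothendieck duality, Tannaka duality and Hopf (co)monads*, slides, 2013, as reported in [U, §1.3].

[BKKR] V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov and B. A. Romov, Galois theory for Post algebras I, II, *Cybernetics* 5 (1969).

[D] R. van Dobben de Bruyn, *Grothendieck Galois theory and étale exodromy*, arXiv:2410.06278.

[DM] P. Deligne and J. S. Milne, Tannakian categories, in *Hodge Cycles, Motives, and Shimura Varieties*, Lecture Notes in Math. 900, Springer, 1982, 101–228.

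[G] D. Geiger, Closed systems of functions and predicates, *Pacific J. Math.* 27 (1968), 95–100.

[J] P. T. Johnstone, *Sketches of an Elephant: A Topos Theory Compendium*, vol. 2, Oxford University Press, 2002.

[K] M. Krasner, Une généralisation de la notion de corps, *J. Math. Pures Appl.* 17 (1938), 367–385.

[MM] S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.

[MR] M. Makkai and G. E. Reyes, *First Order Categorical Logic*, Lecture Notes in Math. 611, Springer, 1977.

[MY] C. Mair and L. Ye, *Conceptual completeness and exodromy*, arXiv:2612.03942.

[R] M. Rogers, *Toposes of topological monoid actions*, arXiv:2105.00772.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971; arXiv:math/0206203.

[U] T. Uramoto, *Semi-galois categories I: The classical Eilenberg variety theory*, arXiv:1512.04389; conference version in Proc. LICS 2016, 545–554.

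[Y] L. Ye, *Duality theory for categorical theories*, arXiv:2605.22071.
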